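\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\tdinv}{\mathrm{tdinv}}
\newcommand{\hdinv}{\mathrm{hdinv}}
\newcommand{\maxtdinv}{\mathrm{maxtdinv}}
\newcommand{\pathdinv}{\mathrm{pathdinv}}
\newcommand{\WPF}{\mathrm{WPF}}
\newcommand{\LD}{\mathrm{WLD}^{\mathrm{stack}}}
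\newcommand{\pol}{\mathrm{pol}}
\newcommand{\GL}{\mathrm{GL}}

\title[A short proof of the skewing formula]{A short proof of the combinatorial skewing formula\\ for the Rise Delta Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillespie, Gorsky and Griffin showed that skewing by a rectangular Schur function carries the parking function sum in the Rational Shuffle Theorem to the one in the Rise Delta Theorem.

We give a short proof of their identity, for all $n$ and $k$. The sign-reversing involution of the earlier proofs is replaced by a product with a vanishing factor, and the analysis of its fixed point by a telescoping sum. The proof uses only textbook facts about symmetric functions and the symmetry of LLT polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The Shuffle Theorem \cite{CM,HHLRU} writes $\nabla e_n$ as a sum over labeled Dyck paths in a square. It has been extended to paths in a rectangle by the Rational Shuffle Theorem, and to paths lying above a stack by the Rise Delta Theorem. Gillespie, Gorsky and Griffin discovered that a single skewing operator leads from the first extension to the second. Throughout the paper we fix $1\le k\le n$ and put
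\[
m=n-k,\qquad K=k(m+1).
\]

\begin{thm}[{\cite[Theorem 1.1]{GGG}}]\label{thm:algebraic}
The identity $s_{(k-1)^m}^\perp(E_{K,k}\cdot 1)=\Delta'_{e_{k-1}}e_n$ holds.
\end{thm}

Here $E_{K,k}$ belongs to the Elliptic Hall Algebra and $\Delta'_{e_{k-1}}$ is a Macdonald eigenoperator. Theorem~\ref{thm:algebraic} is a quick consequence of formulas in \cite{BHMPS,BHMPS2}. The main result of \cite{GGG} is a direct proof of its combinatorial counterpart, Theorem~\ref{thm:main} below, and our purpose is to give a much shorter one.

\subsection{The Shuffle and Delta Theorems}

The Rational Shuffle Theorem was conjectured in \cite{BGLX} and proved by Mellit \cite{Mellit}. For the $K\times k$ rectangle it is the following sum over \textbf{word parking functions}:
\begin{equation}\label{eq:shuffle}
E_{K,k}\cdot 1=\sum_{\pi\in\WPF_{K,k}}t^{\area(\pi)}q^{\dinv(\pi)}x^\pi .
\end{equation}
The Rise Delta Theorem, conjectured by Haglund, Remmel and Wilson \cite{HRW} and proved in \cite{BHMPS,DM}, is a sum over \textbf{stacked parking functions}:
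\begin{equation}\label{eq:delta}
\Delta'_{e_{k-1}}e_n=\sum_{P\in\LD_{n,k}}t^{\area(P)}q^{\hdinv(P)}x^P .
\end{equation}
The two sums are defined in Sections~\ref{sec:parking} and~\ref{sec:stacks}. We prove the following without using \eqref{eq:shuffle}, \eqref{eq:delta} or Theorem~\ref{thm:algebraic}.

\begin{thm}[{\cite[Theorem 1.2]{GGG}}]\label{thm:main}
For all $1\le k\le n$,
\[
s_{(k-1)^{n-k}}^\perp\sum_{\pi\in\WPF_{K,k}}t^{\area(\pi)}q^{\dinv(\pi)}x^\pi
=\sum_{P\in\LD_{n,k}}t^{\area(P)}q^{\hdinv(P)}x^P .
\]
\end{thm}

As in \cite{GGG}, one may then skew both sides of \eqref{eq:shuffle} and apply the two theorems.

\begin{cor}
The Rational Shuffle Theorem \eqref{eq:shuffle} implies the Rise Delta Theorem \eqref{eq:delta}.
\end{cor}

\subsection{Old and new proofs}

The proof of Theorem~\ref{thm:main} in \cite{GGG} separates big labels from small ones and expands $s_{(k-1)^m}$ by Jacobi--Trudi. It then has three substantial steps: a case analysis comparing the inversions of a filling with those of its complement, a sign-reversing involution on words, and a reduction procedure which determines the weight of the fixed point. Iraci, Pagaria and Paolini \cite{IPP} extended the theorem to arbitrary rectangles, again by a sign-reversing involution and a computation of the dinv of its fixed point. Their argument is in turn used in \cite{QZ}.

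We keep three ideas of \cite{GGG}: working one Dyck path at a time in shrunken coordinates, truncating the Jacobi--Trudi matrix, and recording the columns from which a label is absent. The difference is that we never form a filling by big labels. We compute the action of $s_{(k-1)^d}^\perp$ on \emph{every} LLT polynomial with $k$ columns (Proposition~\ref{prop:skew}), and in this generality the formula follows by induction on $d$. The signed sum in the inductive step factors over the columns, and one factor is $1-1$. The power of $q$ comes out in closed form, and a telescoping sum matches it with the definition of dinv (Lemma~\ref{lem:exponent}).

\subsection{Organization of the paper}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:algebraic} recalls, for completeness, why Theorem~\ref{thm:algebraic} holds; nothing later depends on it. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:further} poses a question.

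\section{Notation and Background}\label{sec:background}

We write $[k]=\{1,\dots,k\}$. The indicator vector of $S\subseteq[k]$ is $\one_S$, and $\one=\one_{[k]}$. Vectors in $\bZ^k$ are compared coordinatewise, and $|p|=p_1+\dots+p_k$. The letters $\beta,\gamma$ always denote vectors in $\bZ_{\ge0}^k$. Finally, $\chi(A)$ is $1$ if the statement $A$ is true and $0$ otherwise.

\subsection{Symmetric functions}

Our notation for the ring $\Lambda$ of symmetric functions is that of \cite{Macdonald}, with $h_r=0$ for $r<0$. The \textbf{skewing operator} $f^\perp$ is adjoint to multiplication by $f$ for the Hall inner product, so $(fg)^\perp=f^\perp g^\perp$. We need the Jacobi--Trudi formula $s_\lambda=\det(h_{\lambda_i-i+j})$ and the rule for adjoining one variable $z$:
\begin{equation}\label{eq:onevariable}
f[X+z]=\sum_{r\ge0}z^r\,(h_r^\perp f)[X].
\end{equation}

\subsection{Rational parking functions}\label{sec:parking}

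The columns of a grid are numbered from $1$ and its rows from $0$. Paths have unit north and east steps. A \textbf{labeling} of a path puts a positive integer in the box to the right of each north step, so that labels increase strictly up each column. Its monomial is the product of the $x_\ell$ over all its labels $\ell$.

\begin{defn}
A \textbf{$(K,k)$ Dyck path} goes from $(0,0)$ to $(k,K)$ and stays weakly above the segment joining these points. Its \textbf{area} counts the whole boxes between the path and the segment. The set of labeled $(K,k)$ Dyck paths is $\WPF_{K,k}$.
\end{defn}

\begin{defn}
The box in column $i$ and row $\rho$ lies on \textbf{diagonal} number $\rho-(i-1)K/k$. A box $c$ \textbf{attacks} a box $c'$ if $c$ is to the left of $c'$ on the same diagonal, or to the right of $c'$ and one diagonal lower. An \textbf{inversion} of $\pi\in\WPF_{K,k}$ is a pair $(c,c')$ of labeled boxes in which $c$ attacks $c'$ and has a strictly smaller label. The number of inversions is $\tdinv(\pi)$.
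\end{defn}

Let $\maxtdinv(D)$ be the maximum of $\tdinv$ over the labelings of a Dyck path $D$. It is the total number of attacking pairs of labeled boxes, as one sees by numbering the boxes diagonal by diagonal, from left to right. For a box above $D$, its \textbf{arm} and \textbf{leg} count the boxes between it and $D$ in its row and in its column, respectively.

\begin{defn}
Let $\pathdinv(D)$ be the number of boxes above $D$ with $\frac{\arm}{\leg+1}\le\frac kK<\frac{\arm+1}{\leg}$, or equivalently
\begin{equation}\label{eq:armleg}
-1\le\leg-(m+1)\,\arm\le m .
\end{equation}
For a labeling $\pi$ of $D$, put $\dinv(\pi)=\tdinv(\pi)+\pathdinv(D)-\maxtdinv(D)$.
\end{defn}

\subsection{LLT polynomials}

A \textbf{cell} is a pair $(i,y)\in[k]\times\bZ$, with \textbf{column} $i$ and \textbf{level} $y$. We write $(i,y)\prec(j,y')$ if $y<y'$, or if $y=y'$ and $i<j$. Attacks and inversions of cells are defined as above, with levels in place of diagonals. Thus \emph{a cell $c$ is attacked by exactly one cell of each other column, namely the last cell of that column which precedes $c$.}

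\begin{defn}
For $b,p\in\bZ^k$ with $p\ge b-\one$, the \textbf{diagram} $[b,p]$ is the set of cells $(i,y)$ with $b_i\le y\le p_i$. Its columns may be empty. We put
\[
G_{b,p}=\sum_T q^{\inv(T)}x^T,
\]
where $T$ runs over the labelings of $[b,p]$ by positive integers which increase strictly up each column, and $\inv(T)$ is the number of inversions. If $p\not\ge b-\one$, we put $G_{b,p}=0$.
\end{defn}

The series $G_{b,p}$ is the LLT polynomial of a tuple of columns, and is therefore a symmetric function \cite{LLT,HHLRU}; an elementary proof is in the appendix of \cite{HHL}. This fact, which is already needed to make sense of Theorem~\ref{thm:main}, is all that we quote about LLT polynomials.

\section{The algebraic skewing formula}\label{sec:algebraic}

This section condenses the argument of \cite[Section 3]{GGG}, and we claim no novelty for it. We normalize $E_{K,k}$ to be the element $e_k[-MX^{1,m+1}]$ of \cite{BHMPS2}. Consider
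\[
\Phi=\sum_{w\in S_k}w\left(\frac{\prod_{i+1<j}(1-qt\,x_i/x_j)}{\prod_{i<j}(1-x_j/x_i)(1-q\,x_i/x_j)(1-t\,x_i/x_j)}\right)
\]
as a power series in $q,t$ whose coefficients are virtual characters of $\GL_k$. Let $\Psi\mapsto\Psi_\pol$ be the linear map which sends the irreducible character of highest weight $\mu$ to $s_\mu\in\Lambda$ if $\mu_k\ge0$, and to $0$ otherwise. By \cite[Proposition 3.6.1, Corollary 3.7.2]{BHMPS2} and \cite[Theorem 4.4.1, Remark 4.4.2]{BHMPS},
\begin{equation}\label{eq:series}
\omega(E_{K,k}\cdot1)=(e_k^{m+1}\Phi)_\pol,\qquad
\omega(\Delta'_{e_{k-1}}e_n)=(e_kh_m\Phi)_\pol,
\end{equation}
where $e_k$ and $h_m$ on the right are evaluated at $x_1,\dots,x_k$.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Let $\nu=(m^{k-1})$. For any virtual character $\Psi$ we have $s_\nu^\perp(\Psi_\pol)=(s_\nu(x^{-1})\Psi)_\pol$. Indeed, only those $s_\mu$ with $\ell(\mu)\le k$ occur, and on both sides the coefficient of $s_\mu$ is the inner product of the $\GL_k$ characters $\Psi$ and $s_\nu s_\mu$. The character $s_\nu(x^{-1})$ is irreducible of highest weight $(0,-m,\dots,-m)$, so it equals $e_k^{-m}h_m$. Hence $s_\nu^\perp$ takes the first expression in \eqref{eq:series} to the second. Now apply $\omega$.
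\end{proof}

\section{Proof of the combinatorial skewing formula}\label{sec:proof}

\subsection{Stacks}\label{sec:stacks}

For a vector $w=(w_1,\dots,w_k)$ of positive integers we write $W_i=w_1+\dots+w_i$, with $W_0=0$. The following objects come from \cite{HRW}.

\begin{defn}
If $|w|=n$, the \textbf{stack} with heights $w$ consists of the boxes in column $i$ and rows $W_{i-1},\dots,W_i-1$, for $i\in[k]$. An element $P$ of $\LD_{n,k}$ is a stack together with a labeled path from $(0,0)$ to $(k,n)$ passing above all its boxes. The number of boxes between the two is $\area(P)$.

Insert $w_i-1$ empty columns after column $i$ for every $i$, continuing the path horizontally across them. This gives an element $P'\in\WPF_{n,n}$, and $\hdinv(P)=\tdinv(P')$ is its classical dinv.
\end{defn}

As in \cite{HRW} and in the proofs of \cite{GGG}, two equal labels never form an inversion.

\subsection{Reducing to a single path}

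We treat the two kinds of parking function together. For a stacked one let $w$ be the vector of heights, and for a rational one let $w=(m+1)\one$. Let $H_i$ be the height of the east step in column $i$, with $H_0=0$, and put $a_i=H_i-W_i$. In both cases the path is subject to $a_i\ge0$ and $a_0=a_k=0$. We encode it by
\begin{equation}\label{eq:ab}
a=(a_1,\dots,a_k),\qquad b=(a_0,\dots,a_{k-1}),
\end{equation}
and its area is $|a|$.

The labels of column $i$ occupy rows $H_{i-1},\dots,H_i-1$. Lower this column by $W_{i-1}$ for every $i$. The labeled boxes then form the diagram $[b,a+w-\one]$, and the level of each is the number of its diagonal in $\pi$, respectively in $P'$. Thus $\tdinv(\pi)$ and $\hdinv(P)$ both become $\inv$. The remaining conditions $H_{i-1}\le H_i$ for being a path say exactly that $a+w-\one\ge b-\one$. Writing $\gamma=w-\one$ for a stack, we obtain
\begin{align}
\sum_{\pi\in\WPF_{K,k}}t^{\area(\pi)}q^{\dinv(\pi)}x^\pi
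&=\sum_D t^{|a|}\,q^{\pathdinv(D)-\maxtdinv(D)}\,G_{b,a+m\one},\label{eq:left}\\
\sum_{P\in\LD_{n,k}}t^{\area(P)}q^{\hdinv(P)}x^P
&=\sum_D t^{|a|}\sum_{|\gamma|=m}G_{b,a+\gamma},\label{eq:right}
\end{align}
where $D$ runs over the $(K,k)$ Dyck paths and $a,b$ are the vectors of $D$. No stacked parking function is missed in \eqref{eq:right}: since $\gamma\le m\one$, the inequality $a+\gamma\ge b-\one$ implies $a+m\one\ge b-\one$, so $a$ comes from a Dyck path. Theorem~\ref{thm:main} therefore follows from the next statement.

\begin{thm}\label{thm:path}
If $D$ is a $(K,k)$ Dyck path with vectors $a,b$ as in \eqref{eq:ab}, then
\[
s_{(k-1)^m}^\perp G_{b,a+m\one}=q^{\maxtdinv(D)-\pathdinv(D)}\sum_{|\gamma|=m}G_{b,a+\gamma}.
\]
\end{thm}

\begin{example}
Let $k=m=2$ and $a=b=(0,0)$. Then $\maxtdinv(D)=5$, $\pathdinv(D)=3$, and $G_{b,(2,2)}=q^2s_{222}+q^3s_{2211}+q^4s_{21111}+q^5s_{111111}$. Skewing by $s_{11}$ gives
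\[
q^2\big[(qs_{211}+q^2s_{1111})+(qs_{22}+q^2s_{211}+q^3s_{1111})+(s_{211}+qs_{1111})\big],
\]
and the three summands are $G_{b,(2,0)}$, $G_{b,(1,1)}$ and $G_{b,(0,2)}$.
\end{example}

\subsection{Proof setup}

All our exponents are built from one counting function.

\begin{defn}
For $p\in\bZ^k$ and a cell $c$, let
\[
N_p(c)=\#\{i\in[k]:(i,p_i)\succ c\},\qquad
M_p(\gamma)=\sum_{j=1}^k\sum_{u=1}^{\gamma_j}N_p(j,p_j+u).
\]
With $b\in\bZ^k$ fixed, put $F_p=q^{\sum_{c\in[b,p]}N_b(c)}\,G_{b,p}$ if $p\ge b-\one$, and $F_p=0$ otherwise.
\end{defn}

Theorem~\ref{thm:path} rests on two statements, proved in Sections~\ref{sec:cancel} and~\ref{sec:exponent}.

\begin{prop}\label{prop:skew}
For all $b,p\in\bZ^k$ and $d\ge0$,
\[
s_{(k-1)^d}^\perp F_{p+d\one}=\sum_{|\gamma|=d}q^{d\binom k2-M_p(\gamma)}F_{p+\gamma}.
\]
\end{prop}

\begin{lem}\label{lem:exponent}
A $(K,k)$ Dyck path $D$ with vector $a$ satisfies
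\[
\maxtdinv(D)-\pathdinv(D)=m\tbinom k2-M_a(m\one).
\]
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:path} and~\ref{thm:main}]
Since $b_i=a_{i-1}$, we have
\begin{align*}
N_a(j,y)&=\#\{1\le i\le j:a_i>y\}+\#\{j<i\le k:a_i\ge y\},\\
N_b(j,y)&=\#\{0\le i<j:a_i>y\}+\#\{j\le i<k:a_i\ge y\}.
\end{align*}
If $y>a_j$, the indices $i=0,j,k$ contribute nothing, so $N_b(j,y)=N_a(j,y)$.

Suppose that $|\gamma|=m$ and $G_{b,a+\gamma}\ne0$. The cells of $[b,a+m\one]$ outside $[b,a+\gamma]$ are the $(j,a_j+u)$ with $\gamma_j<u\le m$, so the sum of $N_b$ over them is $M_a(m\one)-M_a(\gamma)$. Proposition~\ref{prop:skew} with $p=a$ and $d=m$ thus reads
\[
s_{(k-1)^m}^\perp G_{b,a+m\one}=q^{m\binom k2-M_a(m\one)}\sum_{|\gamma|=m}G_{b,a+\gamma}.
\]
By Lemma~\ref{lem:exponent} this is Theorem~\ref{thm:path}. Comparing \eqref{eq:left} and \eqref{eq:right} gives Theorem~\ref{thm:main}.
\end{proof}

\subsection{The cancellation}\label{sec:cancel}

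We first remove one label.

\begin{lem}\label{lem:pieri}
For all $b,p\in\bZ^k$ and $r\in\bZ$,
\[
h_{k-r}^\perp F_{p+\one}=\sum_{S\subseteq[k],\ |S|=r}q^{\binom k2-\sum_{j\in S}N_v(j,v_j)}F_v,
\qquad\text{where } v=p+\one_S .
\]
In particular, $h_k^\perp F_{p+\one}=q^{\binom k2}F_p$, and $h_\ell^\perp F_{p+\one}=0$ for $\ell>k$.
\end{lem}

\begin{proof}
We may assume $p+\one\ge b-\one$, as otherwise every term is zero. By \eqref{eq:onevariable} and symmetry, $h_{k-r}^\perp G_{b,p+\one}$ enumerates the labelings which contain $k-r$ copies of a new largest label, of weight $1$. Let $S$ be the set of the $r$ columns without this label. The label occupies the top cells $c_j=(j,v_j+1)$ for $j\notin S$, which is possible exactly when $v\ge b-\one$. What remains is an arbitrary labeling of $[b,v]$.

The additional inversions are the pairs $(c,c_j)$ in which $c\in[b,v]$ attacks $c_j$. For $i\ne j$, the attacker of $c_j$ in column $i$ lies in $[b,v]$ if and only if $(i,b_i)\prec c_j\prec(i,v_i+1)$. As $b\le v+\one$, the number of such $i$ is
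\[
N_{v+\one}(c_j)-N_b(c_j)=N_v(j,v_j)-N_b(c_j).
\]
Passing from $G$ to $F$ cancels the terms $N_b(c_j)$ and leaves the exponent $\sum_{j\notin S}N_v(j,v_j)$. This is the stated exponent, because the numbers $N_v(j,v_j)$ for $j\in[k]$ are $0,1,\dots,k-1$ in some order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skew}]
We use induction on $d$, the case $d=0$ being trivial. By Lemma~\ref{lem:pieri} we may compute $s_{(k-1)^d}$ modulo the ideal $(h_{k+1},h_{k+2},\dots)$. The Jacobi--Trudi matrix $(h_{k-1-i+j})_{i,j=1}^d$ then has $h_k$ on the superdiagonal and zeros above it. Expansion along the first column gives
\[
s_{(k-1)^d}\equiv\sum_{r=1}^d(-1)^{r-1}\,h_{k-r}\;s_{(k-1)^{d-r}}\;h_k^{r-1}.
\]
We skew $F_{p+d\one}$ by the three factors from right to left, using Lemma~\ref{lem:pieri}, the inductive hypothesis at $p+\one$, and Lemma~\ref{lem:pieri} again. Since $M_{p+\one}=M_p$, we get
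\begin{align*}
s_{(k-1)^d}^\perp F_{p+d\one}
&=\sum_{r=1}^d(-1)^{r-1}\sum_{|\beta|=d-r}q^{(d-1)\binom k2-M_p(\beta)}\,h_{k-r}^\perp F_{p+\beta+\one}\\
&=\sum_{\substack{S\ne\varnothing,\ \beta\\ |\beta|+|S|=d}}(-1)^{|S|-1}\,q^{d\binom k2-M_p(\beta)-\sum_{j\in S}N_v(j,v_j)}\,F_v,
\qquad v=p+\beta+\one_S .
\end{align*}
Collect the terms with a given $\gamma=\beta+\one_S$, so that $v=p+\gamma$. Then $S$ runs over the nonempty subsets of $J=\{j:\gamma_j>0\}$, and $M_p(\beta)=M_p(\gamma)-\sum_{j\in S}N_p(j,v_j)$. These terms add up to
\begin{equation}\label{eq:product}
q^{d\binom k2-M_p(\gamma)}\Big(1-\prod_{j\in J}\big(1-q^{N_p(j,v_j)-N_v(j,v_j)}\big)\Big)F_{p+\gamma}.
\end{equation}
Take the $j\in J$ for which $(j,v_j)$ is largest in the order $\prec$. A column $i\in J$ contributes to neither $N_p(j,v_j)$ nor $N_v(j,v_j)$, because $(i,p_i)\prec(i,v_i)\preceq(j,v_j)$. A column $i\notin J$ contributes equally to both, because $p_i=v_i$. The $j$-th factor in \eqref{eq:product} is therefore $1-1$, and the product vanishes.
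\end{proof}

\subsection{The power of \texorpdfstring{$q$}{q}}\label{sec:exponent}

\begin{proof}[Proof of Lemma~\ref{lem:exponent}]
The levels in column $i$ of $[b,a+m\one]$ form the integer interval $C_i=[a_{i-1},a_i+m]$. We compare it with $I_i=[a_i,a_i+m]$. Since $a_{i-1}\le a_i+m+1$, we have
\[
\chi(y\in C_i)-\chi(y\in I_i)=\chi(a_{i-1}\le y)-\chi(a_i\le y).
\]
The right side telescopes, so for $0\le l\le r\le k$,
\begin{equation}\label{eq:telescope}
\sum_{l<i\le r}\chi(y\in C_i)=\sum_{l<i\le r}\chi(y\in I_i)\qquad\text{whenever } y\ge\max(a_l,a_r).
\end{equation}

Each row of the grid contains exactly one labeled box. Fix one, corresponding to the cell $(j,y)$ with $y\in C_j$; its row is $y+(j-1)(m+1)$. The boxes above $D$ in this row are those in the columns $i<j$. The one in column $i$ has arm $j-i-1$ and leg $y-a_i+(j-i-1)(m+1)$, so \eqref{eq:armleg} becomes $-1\le y-a_i\le m$. Hence the row contributes
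\[
\sum_{i<j}\chi(y\in I_i\ \text{ or }\ y+1\in I_i)
\]
to $\pathdinv(D)$. On the other hand, an attacking pair whose right member is $(j,y)$ has left member $(i,y)$ or $(i,y+1)$ with $i<j$. By \eqref{eq:telescope} with $(l,r)=(0,j-1)$, the number of these pairs is
\[
\sum_{i<j}\big(\chi(y\in I_i)+\chi(y+1\in I_i)\big).
\]
The difference counts the $i<j$ for which $y$ and $y+1$ both lie in $I_i$. We sum over all $(j,y)$ and apply \eqref{eq:telescope} with $(l,r)=(i,k)$:
\begin{equation}\label{eq:correction}
\maxtdinv(D)-\pathdinv(D)
=\sum_{i<j}\ \sum_{y=a_i}^{a_i+m-1}\chi(y\in C_j)
=\sum_{i<j}\ \sum_{y=a_i}^{a_i+m-1}\chi(y\in I_j).
\end{equation}
The last sum has $m\binom k2$ terms, and it remains to count those which vanish. For $i<j$ and $1\le u\le m$:
\begin{itemize}
\item $y=a_i+m-u$ lies above $I_j$ if and only if $a_i>a_j+u$, that is, $(i,a_i)\succ(j,a_j+u)$;
\item $y=a_i+u-1$ lies below $I_j$ if and only if $a_j\ge a_i+u$, that is, $(j,a_j)\succ(i,a_i+u)$.
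\end{itemize}
By the definition of $M_a$, exactly $M_a(m\one)$ terms vanish.
\end{proof}

\subsection{Relation to other Pieri rules and statistics}

Several ingredients above have antecedents, although the proof does not depend on them.

\begin{rmk}
Studying LLT polynomials through operators which add or remove one label is the method of Lam \cite{Lam}, following Fomin and Greene \cite{FG}. From that viewpoint, \eqref{eq:product} is a form of the relation $\sum_r(-1)^re_rh_{d-r}=0$ for operators acting on the complements of the columns. Proposition~\ref{prop:skew} is also an elementary counterpart of the rule for multiplying a nonsymmetric Hall--Littlewood polynomial by $h_d$ in \cite[Section 6]{BHMPS}, where the Delta sum is indexed as in \eqref{eq:right}. On the algebraic side, Qiu and Zhang \cite{QZ} obtain skewing identities for Negu\c{t} elements from a rule for $h_r^\perp$ proved in \cite{DIIP}, which plays the role of Lemma~\ref{lem:pieri}.
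\end{rmk}

\begin{rmk}
The first equality in \eqref{eq:correction} is the dinv correction of Hicks and Leven \cite{HL}, written for an integer slope. Equation \eqref{eq:telescope} balances the upward and downward crossings of a level by the path, and crossing counts of this kind are also used in \cite[Section 5]{IPP}.
\end{rmk}

\section{Further directions}\label{sec:further}

Proposition~\ref{prop:skew} makes no reference to a path or to its slope. Paths enter the argument only through the choice of $b$ and through Lemma~\ref{lem:exponent}.

\begin{question}
Is there an equally short version of Lemma~\ref{lem:exponent} for the dinv statistic of \cite{IPP}, so that Proposition~\ref{prop:skew} also yields the fall-decorated skewing formula for arbitrary rectangles?
\end{question}

\end{document}
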